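\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\e}{\epsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\ierfc}{ierfc}

\begin{document}
\title{Sharp time-uniform rates in the vanishing capillary limit for the compressible Navier-Stokes-Korteweg system in a bounded interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the compressible Navier-Stokes-Korteweg system in a bounded interval, with capillary coefficient $\e\to0$ and arbitrarily large initial data away from vacuum. For each of the velocity, the density and the density gradient, we find a necessary and sufficient condition on the data for the $L^\infty$ error to be of order $\e$. Under this condition the error is at most $C\e e^{-\lambda t}$ for all $t>0$. For the velocity, the condition is that the initial density is Lipschitz. The order $\e$ cannot be improved for any datum other than an equilibrium. We also compute the boundary layer in closed form and determine exactly when it occurs. In particular, the finite-time rates $\e^{7/8}$, $\e^{1/2}$, $\e^{1/2}$ of Ling, Wen and Zhao all improve to $\e$, uniformly in time.
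\end{abstract}

{\noindent\small\textbf{Keywords:} Navier-Stokes-Korteweg system, vanishing capillary limit, optimal convergence rate, boundary layer, large initial data.}

\vspace{2mm}
{\noindent\small\textbf{AMS Subject Classification (2020):} 35Q35, 35B25, 35B40, 76N10.}

\section{Introduction}

Korteweg \cite{K} modelled capillarity by a stress that depends on derivatives of the density, and Dunn and Serrin \cite{DS} gave the model its modern thermodynamic form. On $I=(0,1)$, with viscosity $1$ and constant capillary coefficient $\e$, the Navier-Stokes-Korteweg (NSK) system reads
\begin{equation}\label{NSK}
\left\{\begin{aligned}
&\rho^\e_t+(\rho^\e u^\e)_x=0,\\
&(\rho^\e u^\e)_t+\big(\rho^\e(u^\e)^2+P(\rho^\e)\big)_x=u^\e_{xx}+\e\rho^\e\rho^\e_{xxx},\\
&(\rho^\e,u^\e)|_{t=0}=(\rho^\e_0,u^\e_0),\qquad(\rho^\e_x,u^\e)|_{x=0,1}=(0,0).
\end{aligned}\right.
\end{equation}
We allow any pressure $P\in C^\infty(0,\infty)$ with $P'>0$, for example $P=\rho^\gamma$. Setting $\e=0$ gives the Navier-Stokes system
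\begin{equation}\label{NS}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+\big(\rho u^2+P(\rho)\big)_x=u_{xx},\\
&(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u|_{x=0,1}=0,
\end{aligned}\right.
\end{equation}
which has no boundary condition for the density.

Most work on such limits concerns domains without boundary. When viscosity and capillarity vanish together the limit is the Euler system; see Charve and Haspot \cite{CH} and Germain and LeFloch \cite{GL}. For fixed viscosity, Bian, Yao and Zhu \cite{BYZ} obtained convergence rates for small smooth solutions in $\mathbb R^3$. Burtea and Haspot \cite{BH} justified the limit on $\mathbb R$ for a class of discontinuous densities, when viscosity and capillarity satisfy an algebraic relation. For the quantum Navier-Stokes system on $\mathbb R$ with large $H^5\times H^4$ data, Chen and Zhao \cite{CZ} proved an error bound that is linear in the capillary coefficient and grows exponentially in time.

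The closest work is that of Ling, Wen and Zhao \cite{LWZ}, who treated \eqref{NSK} with $P=\rho^\gamma$. They assume that $(\rho_0,u_0)\in H^6\times(H^6\cap H^1_0)$ satisfies two further compatibility conditions, that $\rho_0'(0)=\rho_0'(1)=0$, and that $\|\rho_0^\e-\rho_0\|_{H^2}+\|u_0^\e-u_0\|_{H^1}\le C\e^{r}$ with $r>1$. For $T<\infty$ and $\e<\e_1(T)$ they prove
\begin{equation}\label{old}
|u^\e-u|\le C_T\e^{7/8},\qquad|\rho^\e-\rho|+\big|\big(\rho^\e-\rho-\sqrt\e(\rho^{B,1}+\rho^{b,1})\big)_x\big|\le C_T\sqrt\e
\end{equation}
on $I\times[0,T]$, where $\rho^{B,1},\rho^{b,1}$ are boundary layer profiles. They remark that higher-order profiles and further assumptions would give the order $\e$ for the velocity.

Our aim is to find the best order of convergence for these three quantities, to characterize the data for which it holds, and to remove the dependence on $T$.

Sections \ref{s11}--\ref{s13} describe the boundary layer, the class of solutions and the results. Section \ref{s14} derives the error system and Section \ref{s15} explains the method. Section \ref{s2} contains the linear estimates and Section \ref{s3} the proofs of the theorems. Well-posedness is proved in Appendix \ref{app}.

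\subsection*{Notation}

\noindent(1) $\|\cdot\|$ is the norm of $L^\infty(I)$, $\|\cdot\|_p$ is that of $L^p(I)$, $\tau=\min\{t,1\}$ and $\T=\mathbb R/2\mathbb Z$.

\smallskip\noindent(2) We set
\[
\cX_0=L^\infty(I),\qquad\cX_j=\{f\in W^{j,\infty}(I):f(0)=f(1)=0\}\quad(j=1,2).
\]
Thus $f\in\cX_j$ if and only if its odd extension belongs to $W^{j,\infty}(\T)$.

\smallskip\noindent(3) We use the negative norm $[f]=\min\{\|F\|:F'=f\}$. From the definition and an integration by parts,
\begin{equation}\label{neg}
\tfrac12\Big|\int_If\Big|\le[f]\le\|f\|_1,\qquad[h']\le\|h\|,\qquad[\phi f]\le C\|\phi\|_{W^{1,\infty}(I)}[f].
\end{equation}

\noindent(4) The positive constants $C$ and $\lambda$ depend on $P$ and the data, but never on $\e$ or $t$. They may change from line to line. We write $f=O(\alpha)$ if $|f|\le C\alpha$, and
\[
f=\cO(\alpha)\quad\text{if}\quad\|f(t)\|\le C\alpha e^{-\lambda t}\ \text{ for }t>0.
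\]
Positive powers of $t$ are absorbed in $\cO$ by decreasing $\lambda$.

\subsection{Derivation of the boundary layer profile}\label{s11}

For \eqref{NS}, the effective velocity $Z=u+\rho_x/\rho^2$ (see \cite{Ka,BD}) satisfies
\[
Z_t+uZ_x+\rho P'(\rho)(Z-u)=0,\qquad Z|_{t=0}=Z_0:=u_0+\frac{\rho_0'}{\rho_0^2}.
\]
At an endpoint $i\in\{0,1\}$ we have $u=0$, so this is a homogeneous linear ordinary differential equation. If $Z_0$ is Lipschitz, it gives for $t>0$
\begin{equation}\label{trace}
\rho_x(i,t)=\beta_i(t):=Z_0(i)\,\rho(i,t)^2\exp\Big(-\int_0^t(\rho P'(\rho))(i,s)\dd s\Big);
\end{equation}
see \eqref{zrep} below. The Neumann condition is therefore lost in the limit exactly when $Z_0(i)\ne0$.

Capillarity adds a diffusion of size $\e$ to the equation for $Z$. Freezing its coefficients at the endpoints leads to the corrector
\begin{equation}\label{layer}
\mathcal B^\e(x,t)=\sum_{i=0,1}(-1)^i\beta_i(t)\,d_i(t)\ierfc\frac{|x-i|}{d_i(t)},\qquad d_i(t)=\frac{2\sqrt\e}{\rho(i,t)}\Big(\int_0^t\rho(i,s)^4\dd s\Big)^{1/2}.
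\end{equation}
Here $\erfc\xi=1-\erf\xi=\frac2{\sqrt\pi}\int_\xi^\infty e^{-s^2}\dd s$ and $\ierfc\xi=\int_\xi^\infty\erfc s\dd s$. Theorem \ref{T2} justifies this formula.

\subsection{Well-posedness}\label{s12}

By a solution we mean a distributional solution such that, for every $T>0$,
\[
0<\rho^\e\in C([0,T];H^1),\qquad u^\e\in C([0,T];L^2)\cap L^2(0,T;H_0^1),\qquad\e\rho_x^\e\in L^2(0,T;H^1_0).
\]
The capillary term is read through $\rho\rho_{xxx}=(\rho\rho_{xx}-\frac12\rho_x^2)_x$, and $\e=0$ stands for \eqref{NS}. This class contains the strong solutions of \cite{LWZ}. It imposes no boundary condition on the data.

\begin{Proposition}\label{wp}
For every $R\ge1$ there are $\e_0,M,C,\lambda>0$, depending only on $R$ and $P$, with the following property. If $0\le\e\le\e_0$, $\rho_0^\e\ge1/R$ and $\|\rho_0^\e\|_{H^1}+\|u_0^\e\|_2\le R$, then \eqref{NSK} has a unique global solution. With $m^\e=\int_I\rho_0^\e$, it satisfies
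\[
M^{-1}\le\rho^\e\le M,\qquad\|\rho^\e(t)-m^\e\|_{H^1}+\|u^\e(t)\|_2\le Ce^{-\lambda t}.
\]
\end{Proposition}

\subsection{Main results}\label{s13}

Put $m=\int_I\rho_0$ and
\[
e_0^\e(t)=\|(u^\e-u)(t)\|,\qquad e_1^\e(t)=\|(\rho^\e-\rho)(t)\|,\qquad e_2^\e(t)=\|(\rho^\e_x-\rho_x)(t)\|.
\]

\begin{Theorem}\label{T1}
Let $\rho_0\in H^1(I)$, $\min\rho_0>0$, $u_0\in L^\infty(I)$ and $(\rho_0^\e,u_0^\e)=(\rho_0,u_0)$. For each $j\in\{0,1,2\}$ the following statements are equivalent.
\begin{itemize}
\item[(a)] $Z_0=u_0+\rho_0'/\rho_0^2$ belongs to $\cX_j$.
\item[(b)] There are $\e_1,C,\lambda>0$ such that $e_j^\e(t)\le C\e\,e^{-\lambda t}$ for all $t>0$ and $0<\e\le\e_1$.
\item[(c)] $\liminf_{\e\to0}\e^{-1}\sup_{0<t<T}e_j^\e(t)<\infty$ for some $T>0$.
\end{itemize}
Moreover, if $(\rho_0,u_0)\ne(m,0)$, then
\begin{equation}\label{lower}
\liminf_{\e\to0}\ \e^{-1}\sup_{0<t<T}e_j^\e(t)>0\qquad\text{for all }T>0\text{ and }j=0,1,2.
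\end{equation}
\end{Theorem}

\begin{Theorem}\label{T2}
Let the data be as in Theorem \ref{T1}. If $\rho_0$ is Lipschitz, there are $\e_1,C,\lambda>0$ such that $e_1^\e(t)\le C\sqrt\e\,e^{-\lambda t}$ for all $t>0$ and $0<\e\le\e_1$. If $Z_0\in W^{1,\infty}(I)$, with arbitrary boundary values, then also
\begin{equation}\label{BLest}
\|(\rho^\e-\rho-\mathcal B^\e)(t)\|+\sqrt\e\,\|(\rho^\e-\rho-\mathcal B^\e)_x(t)\|\le C\e\,e^{-\lambda t}.
\end{equation}
\end{Theorem}

The upper bounds persist when the data of \eqref{NSK} depend on $\e$.

\begin{Theorem}\label{T3}
Let $\rho_0\in W^{2,\infty}(I)$, $\min\rho_0>0$, $u_0\in\cX_1$ and
\[
\|\rho_0^\e-\rho_0\|_{W^{1,\infty}}+\|u_0^\e-u_0\|\le C_0\e.
\]
There are $\e_1,C,\lambda>0$ such that, for all $t>0$ and $0<\e\le\e_1$,
\[
e_0^\e(t)+\|\rho^\e-\rho-(m^\e-m)-\mathcal B^\e\|+\sqrt\e\,\|(\rho^\e-\rho-\mathcal B^\e)_x\|\le C\e\,e^{-\lambda t}.
\]
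If in addition $Z_0\in\cX_2$, then $\mathcal B^\e=0$ and $e_2^\e(t)\le C\e\,e^{-\lambda t}$.
\end{Theorem}

\begin{Remark}
The hypotheses of \cite{LWZ} imply those of Theorem \ref{T3}, with $Z_0\in\cX_2$. By \eqref{trace}, they force $\rho_x(0,t)=\rho_x(1,t)=0$ for all $t$. The profiles $\rho^{B,1},\rho^{b,1}$ in \eqref{old} then solve homogeneous linear problems with zero data, so they vanish. Hence \eqref{old} improves to
\[
\sup_{t>0}\big(\|u^\e-u\|+\|\rho^\e-\rho\|+\|\rho_x^\e-\rho_x\|\big)\le C\e.
\]
In particular, the two rates $\sqrt\e$ in \eqref{old} are not optimal under those hypotheses.
\end{Remark}

\begin{Remark}
For $j=0$, condition (a) says that $\rho_0$ is Lipschitz. If $j\in\{1,2\}$ and $u_0\in\cX_j$, it says that $\rho_0\in W^{j+1,\infty}(I)$ and $\rho_0'(0)=\rho_0'(1)=0$.
\end{Remark}

\begin{Remark}
If $Z_0$ is Lipschitz and $Z_0(i)\neq0$, the density error has exact order $\sqrt\e$. Indeed, \eqref{BLest} gives, for every $t>0$,
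\[
\lim_{\e\to0}\frac{(\rho^\e-\rho)(i,t)}{\sqrt\e}=\frac{2(-1)^i\beta_i(t)}{\sqrt\pi\,\rho(i,t)}\Big(\int_0^t\rho(i,s)^4\dd s\Big)^{1/2}\ne0.
\]
The velocity error still has order $\e$.
\end{Remark}

\subsection{Error system}\label{s14}

Consider first one solution, with $\e\ge0$ and mass $m$, and omit the superscripts. Let $X(\cdot,t):I\to I$ be the inverse of the mass coordinate
\[
y=\mathcal M(x,t)=\frac1m\int_0^x\rho(x',t)\dd x'.
\]
Put $v=X_y=m/\rho(X,t)$ and $U=X_t=u(X,t)$. This standard change of variables preserves the class of solutions. We have $\int_Iv=1$ and
\begin{equation}\label{Lag}
v_t=U_y,\qquad U_t=\Big(\frac{U_y}{mv}-p(v)+\e mK(v)\Big)_y,
\end{equation}
where $p(v)=P(m/v)/m$ and
\begin{equation}\label{Kv}
K(v)=-v^{-5/2}(v^{-5/2}v_y)_y=-(v^{-5}v_y)_y-\tfrac52v^{-6}v_y^2.
\end{equation}
We extend $v$ evenly, and $U$ and $X-y$ oddly, to $\T$. The boundary value problem is then equivalent to \eqref{Lag} on $\T$ with these parities.

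When $16\e\rho^3\le3$, define
\[
a(v)=\frac{1-\sqrt{1-4\e m^3v^{-3}}}{2mv},\qquad b(v)=\frac{1+\sqrt{1-4\e m^3v^{-3}}}{2mv},
\]
and
\[
w=U-a(v)v_y,\qquad z=U-b(v)v_y,\qquad G=w-z=(b-a)v_y.
\]
Then $a+b=1/(mv)$, $ab=\e mv^{-5}$ and $\e mK(v)=-abv_{yy}-\frac12(ab)'v_y^2$. Since $(av_y)_t=(aU_y)_y$ and $(bv_y)_t=(bU_y)_y$, we obtain
\begin{equation}\label{wz}
\left\{\begin{aligned}
w_t&=(bw_y+qG^2-p)_y,\\
z_t&=(az_y-qG^2-p)_y=(az_y-qG^2)_y+\kappa(w-z),
\end{aligned}\right.
\end{equation}
where all coefficients are evaluated at $v$ and
\[
q=\frac{a'b-ab'}{2(b-a)^2},\qquad\kappa=-\frac{p'}{b-a}>0.
\]

From now on, except in the appendix, $X^\e,v^\e,U^\e,w^\e,z^\e,G^\e$ belong to \eqref{NSK}, and $a,b,p,q,\kappa$ are formed with $(\e,m^\e)$. The unknowns without superscript belong to \eqref{NS}. For that system $a$ and $q$ vanish, $w=U$, $z=Z(X,t)$, and the other coefficients are
\[
\bar b(v)=\frac1{mv},\qquad\bar p(v)=\frac1mP\Big(\frac mv\Big),\qquad\bar\kappa(v)=\frac mvP'\Big(\frac mv\Big).
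\]
By Proposition \ref{wp}, $v$ and $v^\e$ stay in a fixed compact subset of $(0,\infty)$. If $|m^\e-m|\le C\e$ and $\e$ is small, then on this set, in every $C^k$ norm,
\begin{equation}\label{coef}
a=\e m^2v^{-4}+O(\e^2),\qquad q,\ b-\bar b,\ p-\bar p,\ \kappa-\bar\kappa=O(\e).
\end{equation}

Write $X_0,v_0,U_0$ and $X_0^\e,v_0^\e,U_0^\e$ for the initial values. The error functions are
\[
\theta=v^\e-v,\qquad\omega=w^\e-U,\qquad Y=X^\e-X-e^{-t}(X_0^\e-X_0).
\]
With $B=b(v^\e)$, they satisfy
\begin{equation}\label{err}
Y_t=\omega+f,\qquad\omega_t=(B\omega_y+\mathcal R)_y,\qquad Y|_{t=0}=0,
\end{equation}
where
\begin{align*}
f&=a(v^\e)v_y^\e+e^{-t}(X_0^\e-X_0),\\
\mathcal R&=(B-\bar b(v))U_y-\big(p(v^\e)-p(1)\big)+\big(\bar p(v)-\bar p(1)\big)+q(v^\e)(G^\e)^2.
\end{align*}

\subsection{Difficulties and innovations}\label{s15}

For a Lipschitz density, $\e\rho\rho_{xxx}$ is too singular to be treated as a source in $L^\infty$. System \eqref{wz} absorbs it into two scalar diffusions. Pairs of effective velocities are used in \cite{BH}, and a related change of unknown in \cite{CZ}, for coefficients that allow constant weights. Here the weights depend on the density, which produces the small term $qG^2$.

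The main difficulty is that $\mathcal R$ contains $\theta$, which is in general only of size $\sqrt\e$. We remove this term by passing to a new unknown $\omega+kY$, a variable-coefficient version of the effective flux method of Hoff \cite{Ho} and Haspot \cite{Ha}. The remainder is quadratic in $\theta$, hence linear in $Y$ by interpolation. So the velocity estimate needs no boundary layer expansion.

For the converse statements we solve the momentum equation for the capillary term and average in time. The resulting link between the optimal order and the regularity of the data is analogous to saturation in approximation theory \cite{BB}.

\section{Preliminaries}\label{s2}

Let $A\ge\nu>0$ be bounded and measurable, and let $g,h\in L^2(I\times(0,T))$. We consider solutions $\phi\in C([0,T];L^2)\cap L^2(0,T;H_0^1)$ of
\begin{equation}\label{lin}
\phi_t=(A\phi_y)_y-\mu\phi+g+h_y.
\end{equation}

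\begin{Lemma}\label{L1}
If $\mu$ is constant, then
\begin{align*}
\|\phi(t)\|&\le e^{-\mu t}\|\phi(0)\|+\int_0^te^{-\mu(t-s)}\Big(\|g(s)\|+\frac{\|h(s)\|}{\sqrt{\nu(t-s)}}\Big)\dd s,\\
[\phi(t)]&\le e^{-\mu t}[\phi(0)]+\int_0^te^{-\mu(t-s)}\big([g(s)]+\|h(s)\|\big)\dd s.
\end{align*}
\end{Lemma}

\begin{proof}
We may take $\mu=0$. Extend $\phi,g$ oddly and $A,h$ evenly to $\T$. We may also take $A$ smooth: if $A$ is mollified, the solutions converge in $C([0,T];L^2)$ by the energy estimate.

Let $S(t,s)$ and $\tilde S(t,s)$ be the solution operators of $\phi_t=(A\phi_y)_y$ and $\psi_t=A\psi_{yy}$. Both are contractions in $L^\infty$, and $S\partial_y=\partial_y\tilde S$. Duhamel's formula gives the second estimate. It gives the first once we know that
\begin{equation}\label{grad}
\|\partial_y\tilde S(t,s)\psi_0\|\le(\nu(t-s))^{-1/2}\|\psi_0\|.
\end{equation}

To prove \eqref{grad} we use Kruzhkov's doubling of variables; see \cite{AC}. Take $s=0$ and $\psi_0$ smooth, and let $\psi=\tilde S(t,0)\psi_0$. The function $\Phi(r,t)=2\|\psi_0\|\erf(r/\sqrt{8\nu t})$ solves $\Phi_t=2\nu\Phi_{rr}$ and is concave for $r\ge0$. Hence $W=\psi(y,t)-\psi(y',t)-\Phi(y-y',t)$ satisfies
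\[
W_t\le A(y,t)W_{yy}+A(y',t)W_{y'y'}\qquad\text{for }y>y'.
\]
It is bounded, and its upper limit on the parabolic boundary is nonpositive. Thus $W\le0$, and the same holds with $-\psi$ in place of $\psi$. Letting $y'\to y$ gives $|\psi_y|\le\Phi_r(0,t)\le(\nu t)^{-1/2}\|\psi_0\|$.
\end{proof}

\begin{Lemma}\label{L2}
Let $\mu=\mu(y,t)$ satisfy $\mu-\mu_\infty=\cO(1)$ for a constant $\mu_\infty>0$, and let $\phi$ be a bounded solution of \eqref{lin}. For $0<\lambda\le\mu_\infty/2$ put $\tn\phi=\sup_{0<t<T}e^{\lambda t}\|\phi(t)\|$. Then
\begin{equation}\label{d1}
\tn\phi\le C\big(\|\phi(0)\|+\tn{\sqrt\tau g}+\nu^{-1/2}\tn{\sqrt\tau h}\big).
\end{equation}
If also $\mu_y=\cO(1)$, then
\begin{equation}\label{d2}
\sup_{0<t<T}e^{\lambda t}[\phi]\le C[\phi(0)]+C\sup_{0<t<T}e^{\lambda t}\sqrt\tau\,\big([g]+\|h\|\big).
\end{equation}
The constant is independent of $A$, $\nu$ and $T$. Estimate \eqref{d1}, without its last term, also holds when $A=h=0$.
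\end{Lemma}

\begin{proof}
Apply Lemma \ref{L1} with damping $\mu_\infty$ and the additional source $(\mu_\infty-\mu)\phi$. Note that
\[
\sup_{t>0}\int_0^te^{-\mu_\infty(t-s)/2}\big(1+(t-s)^{-1/2}\big)\tau(s)^{-1/2}\dd s<\infty.
\]
In either norm, the additional source is bounded by the norm of $\phi$ times a function integrable on $(0,\infty)$; for $[\,\cdot\,]$ this uses \eqref{neg}. Gronwall's inequality finishes the proof.
\end{proof}

\begin{Lemma}\label{L3}
Let $A,\phi,g$ be smooth on $\T\times[s,t]$, with $t-s\le1$, $A\ge\nu$ and $|A_y|\le L$. If $\phi_t=A\phi_{yy}+g$ or $\phi_t=(A\phi_y)_y+g$, then, with norms taken over $\T$ and $C=C(\nu,L)$,
\[
\|\phi_y(t)\|\le C\min\big\{\|\phi_y(s)\|,(t-s)^{-1/2}\|\phi(s)\|\big\}+C(t-s)^{1/2}\sup_{[s,t]}\|g\|.
\]
\end{Lemma}

\begin{proof}
For the first equation use Duhamel's formula, \eqref{grad} and $\partial_y\tilde S=S\partial_y$. For the second, treat $A_y\phi_y$ as a source and apply Gronwall's inequality with the kernel $(t-s)^{-1/2}$ \cite[Lemma 7.1.1]{He}.
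\end{proof}

\section{Proof of the main results}\label{s3}

In Sections \ref{s31}--\ref{s33}, $\e$ is sufficiently small and one of the following holds.
\begin{itemize}
\item[(H1)] The two systems have the same data, with $\rho_0\in W^{1,\infty}(I)$, $\min\rho_0>0$ and $u_0\in L^\infty(I)$.
\item[(H2)] The data are as in Theorem \ref{T3}.
\end{itemize}
In both cases
\begin{equation}\label{data}
|m^\e-m|+\|X_0^\e-X_0\|+\|v_0^\e-v_0\|_{W^{1,\infty}}+\|U_0^\e-U_0\|\le C\e.
\end{equation}
Indeed, under (H2) the initial mass coordinates are uniformly bi-Lipschitz and differ by $O(\e)$, and $\rho_0,\rho_0',u_0$ are Lipschitz.

The bounds on the data used in Lemmas \ref{unif} and \ref{smooth} and in Proposition \ref{key} are preserved when the Lagrangian data are mollified on $\T$. By Appendix \ref{app}, it therefore suffices to prove these three statements for smooth solutions.

\subsection{Uniform estimates}\label{s31}

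\begin{Lemma}\label{unif}
The functions $v^\e-1$, $v^\e_y$, $U^\e$, $w^\e$, $z^\e$, $G^\e$ are $\cO(1)$. The same holds for $\e=0$.
\end{Lemma}

\begin{proof}
Proposition \ref{wp} gives $\|v^\e-1\|+\|w^\e\|_2\le Ce^{-\lambda t}$. Write the first equation of \eqref{wz} as
\[
w^\e_t=(Bw_y^\e)_y-w^\e+\Big(q(v^\e)(G^\e)^2-p(v^\e)+p(1)+\int_0^yw^\e\Big)_y.
\]
Apply \eqref{d1} to this equation. Apply it also to the equation for $z^\e$, with $\mu=\kappa(v^\e)$ and $\nu=\e/C$. For small $\lambda$ we find
\[
\tn{w^\e}\le C+C\e\tn{G^\e}^2,\qquad\tn{z^\e}\le C+C\tn{w^\e}+C\sqrt\e\,\tn{G^\e}^2.
\]
The continuous function $N(T)=\tn{w^\e}+\tn{z^\e}$ thus satisfies $N(0+)\le C$ and $N\le C+C\sqrt\e N^2$. For small $\e$ this implies $N\le2C$ for all $T$. The other bounds follow from the definitions.
\end{proof}

\begin{Lemma}\label{smooth}
The Navier-Stokes velocity satisfies
\[
U_y=\cO(\tau^{-1/2}),\qquad U_{yy}=\cO(\tau^{-1}),\qquad U_{yt}=\cO(\tau^{-3/2}).
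\]
Under (H2), $U_y=\cO(1)$.
\end{Lemma}

\begin{proof}
Let $F=\bar bU_y-\bar p+\bar p(1)$ and $Q=\bar b'U_y^2-\bar p'U_y$, with coefficients evaluated at $v$. Then $F_y=U_t$ and
\[
U_t=(\bar bU_y)_y-\bar p'v_y,\qquad F_t=\bar bF_{yy}+Q,\qquad(U_t)_t=(\bar bU_{ty})_y+Q_y.
\]
Apply Lemma \ref{L3} to these equations in turn, on $[t-\tau/2,t]$. The first gives $U_y=\cO(\tau^{-1/2})$, so $F=\cO(\tau^{-1/2})$ and $Q=\cO(\tau^{-1})$. The second gives $U_t=\cO(\tau^{-1})$, so $U_{yy}=\cO(\tau^{-1})$ and $Q_y=\cO(\tau^{-3/2})$. The third gives the bound for $U_{yt}$.

Under (H2) we have $U_0\in W^{1,\infty}(\T)$. For $t\le1$ we then apply Lemma \ref{L3} to the first equation on $[0,t]$.
\end{proof}

For any solution of \eqref{NS} we have $z_t=\bar\kappa(v)(U-z)$, and hence
\begin{equation}\label{zrep}
z=E\,z(\cdot,0)+\tilde z,\qquad E=\exp\Big(-\int_0^t\bar\kappa(v)\dd s\Big),\qquad\tilde z_t=\bar\kappa(v)(U-\tilde z),\quad\tilde z(\cdot,0)=0.
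\end{equation}
Since $\tilde z$ vanishes at $y=0,1$, this yields \eqref{trace}. Also, $z(\cdot,0)=Z_0\circ X_0$ lies in $\cX_j$ if and only if $Z_0$ does. Indeed, either condition makes $\rho_0$ Lipschitz, so that $X_0$ and its inverse belong to $W^{2,\infty}(I)$.

\begin{Lemma}\label{zreg}
The functions $E,\tilde z,E_y,\tilde z_y$ are $\cO(1)$. If $Z_0\in W^{1,\infty}(I)$, then on $I$
\[
z_y,\ E_{yy},\ \tilde z_{yy}=\cO(1),\qquad\|G_y\|+\|v_{yy}\|\le C(\|U_y\|+e^{-\lambda t}).
\]
If $Z_0\in\cX_2$, then $z_{yy}=\cO(1)$.
\end{Lemma}

\begin{proof}
Write $\bar\kappa$ and $\bar b$ for $\bar\kappa(v)$ and $\bar b(v)$. We have $\bar\kappa\ge1/C$ and $\bar\kappa_y=\cO(1)$, which gives the bounds for $E$, $E_y$ and $\tilde z$. Next, $\tilde z_{yt}=-\bar\kappa\tilde z_y+\cO(\tau^{-1/2})$, so $\tilde z_y=\cO(1)$.

Let $Z_0$ be Lipschitz. Then \eqref{zrep} bounds $z_y$, and $\bar bv_y=G=U-z$ bounds $G_y$ and $v_{yy}$. Thus $\bar\kappa_{yy}=\cO(\tau^{-1/2})$, $E_{yy}=\cO(1)$, and
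\[
\tilde z_{yyt}=-\bar\kappa\tilde z_{yy}+\bar\kappa U_{yy}+\cO(\tau^{-1/2}).
\]
Our bound for $U_{yy}$ is not integrable at $t=0$. However, the momentum equation gives $\bar\kappa U_{yy}=(\bar\kappa U/\bar b)_t+\cO(\tau^{-1/2})$. So $\phi=\tilde z_{yy}-\bar\kappa U/\bar b$ solves $\phi_t=-\bar\kappa\phi+\cO(\tau^{-1/2})$ with bounded initial value, and $\tilde z_{yy}=\cO(1)$. To justify this computation, start the equation for $\tilde z$ from zero at a time $t_0>0$. The bounds are uniform in $t_0$, and we let $t_0\to0$.

The last assertion follows from \eqref{zrep}.
\end{proof}

\subsection{Estimates for the error system}\label{s32}

\begin{Proposition}\label{key}
We have $\omega=\cO(\e)$, $Y=\cO(\e\tau)$ and $\theta=\cO(\sqrt\e)$.
\end{Proposition}

\begin{proof}
\emph{Step 1: a new unknown.} Put
\[
k=\bar\kappa(v)-\frac{U_y}v,\qquad k_\infty=\bar\kappa(1)>0,
\]
so that $\bar b(v)k=\bar b'(v)U_y-\bar p'(v)$. Lemmas \ref{unif} and \ref{smooth} give
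\begin{equation}\label{k}
k-k_\infty=\cO(\tau^{-1/2}),\qquad k_y=\cO(\tau^{-1}),\qquad k_t=\cO(\tau^{-3/2}),\qquad f=\cO(\e).
\end{equation}
Since $\theta=(X^\e-X)_y$, interpolation on $\T$ and Lemma \ref{unif} give
\begin{equation}\label{Landau}
\|\theta\|^2\le C\|X^\e-X\|\,\|\theta_y\|\le Ce^{-\lambda t}(\e+\|Y\|).
\end{equation}
By \eqref{coef} and Taylor's formula,
\[
\|\mathcal R-\bar b(v)k\theta\|\le C\tau^{-1/2}(\|\theta\|^2+\e e^{-\lambda t}).
\]
Moreover $|B-\bar b(v)|\le C(\e+|\theta|)$ and $\theta=Y_y+\cO(\e)$. Therefore
\begin{equation}\label{r}
\mathcal R=BkY_y+r,\qquad\|r\|\le C\tau^{-1/2}e^{-\lambda t}(\e+\|Y\|).
\end{equation}
In terms of $\eta=\omega+kY$, system \eqref{err} becomes
\begin{equation}\label{eta}
Y_t=\eta-kY+f,\qquad\eta_t=(B\eta_y)_y+g+h_y,
\end{equation}
where
\[
g=k_tY+k(\eta-kY+f),\qquad h=r-Bk_yY.
\]
The function $\eta$ vanishes at $y=0,1$. By \eqref{data} and $Y(0)=0$, we have $\|\eta(0)\|\le C\e$.

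\smallskip\emph{Step 2: short times.} Let $t\le1$ and $N(t)=\sup_{[0,t]}\|\eta\|$. Since $\|k\|$ is integrable on $(0,1)$, the first equation of \eqref{eta} gives $\|Y(t)\|\le Ct(\e+N(t))$. By \eqref{k} and \eqref{r}, for $s\le t$,
\[
\|g(s)\|\le Cs^{-1/2}(\e+N(t)),\qquad\|h(s)\|\le C\e s^{-1/2}+CN(t).
\]
Lemma \ref{L1} yields $N(t)\le C\e+C\sqrt t\,N(t)$. Hence there is $t_1\in(0,1]$, independent of $\e$, such that
\begin{equation}\label{short}
\|\eta(t)\|+t^{-1}\|Y(t)\|\le C\e\qquad(0<t\le t_1).
\end{equation}

\emph{Step 3: an $L^2$ estimate for $t\ge t_1$.} Fix $\lambda$ such that the preceding bounds hold, and set
\[
\mathcal Z=\|\eta\|+\|Y\|,\qquad\mathcal S=e^{-\lambda t}(\e+\mathcal Z),\qquad\psi=\eta-k_\infty Y.
\]
For $t\ge t_1$ we can write \eqref{eta} as
\begin{equation}\label{late}
Y_t=\psi+f_1,\qquad\eta_t=(B\eta_y)_y+k_\infty\psi+g_1+h_y,\qquad\|f_1\|+\|g_1\|+\|h\|\le C\mathcal S.
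\end{equation}
Let $\Psi$ be the primitive of $\psi$ with mean zero on $I$. Up to a function of $t$,
\[
\Psi_t=B\eta_y+h+\int_0^y(g_1-k_\infty f_1).
\]
Multiply this by $\Psi$ and integrate. We use $B-b(1)=\cO(1)$, $\|\Psi\|_2\le C\mathcal Z$ and
\[
-\int_I\eta_y\Psi=\int_I\eta\psi=\|\psi\|_2^2+\frac{k_\infty}2\ddt\|Y\|_2^2-k_\infty\int_IYf_1.
\]
This gives
\[
\frac12\ddt\big(\|\Psi\|_2^2+b(1)k_\infty\|Y\|_2^2\big)+b(1)\|\psi\|_2^2\le C\mathcal S\big(\|\eta_y\|_2+\|\Psi\|_2+\|Y\|_2\big).
\]
Multiplying the equation for $\eta$ by $\eta$ and using Poincar\'e's inequality gives
\[
\frac12\ddt\|\eta\|_2^2+\int_IB\eta_y^2\le C(\|\psi\|_2+\mathcal S)\|\eta_y\|_2.
\]
For a large fixed $\Lambda$, let $\mathcal L=\Lambda(\|\Psi\|_2^2+b(1)k_\infty\|Y\|_2^2)+\|\eta\|_2^2$. Then $\mathcal L$ is comparable to $\|\eta\|_2^2+\|Y\|_2^2$ and is at most $C(\|\psi\|_2^2+\|\eta_y\|_2^2)$. By Young's inequality there is $\sigma>0$, independent of $\e$, such that
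\begin{equation}\label{Lyap}
\mathcal L'+2\sigma\mathcal L\le C\mathcal S^2.
\end{equation}

\emph{Step 4: return to $L^\infty$.} Write the second equation of \eqref{late} as
\[
\eta_t=(B\eta_y)_y-\eta+\Big(h+\int_0^y(\eta+k_\infty\psi+g_1)\Big)_y.
\]
Lemma \ref{L1}, the first equation of \eqref{late} and \eqref{short} give
\begin{align*}
\|\eta(t)\|&\le C\e e^{-t}+C\int_{t_1}^te^{-(t-s)}(t-s)^{-1/2}\big(\sqrt{\mathcal L}+\mathcal S\big)\dd s,\\
\|Y(t)\|&\le C\e e^{-k_\infty t}+C\int_{t_1}^te^{-k_\infty(t-s)}\big(\|\eta\|+\mathcal S\big)\dd s.
\end{align*}
Fix $0<\beta<\min\{\sigma,\lambda,k_\infty,1\}$ and let $\mathcal I(t)=\e+\|e^{\beta s}\mathcal S\|_{L^3(t_1,t)}$, which is nondecreasing. By \eqref{Lyap} and H\"older's inequality, $e^{\beta t}\sqrt{\mathcal L}\le C\mathcal I$. Since $s^{-1/2}e^{-(1-\beta)s}\in L^{3/2}(0,\infty)$, the last two displays then give $e^{\beta t}\mathcal Z\le C\mathcal I$. Thus
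\[
\big(e^{\beta t}\mathcal Z(t)\big)^3\le C\e^3+C\int_{t_1}^te^{-3\lambda s}\big(e^{\beta s}\mathcal Z(s)\big)^3\dd s.
\]
Gronwall's inequality gives $\mathcal Z\le C\e e^{-\beta t}$. With \eqref{short} we obtain $\eta=\cO(\e)$ and $Y=\cO(\e\tau)$. The bounds for $\omega=\eta-kY$ and $\theta$ follow from \eqref{k} and \eqref{Landau}.
\end{proof}

Under (H1) we have $X^\e-X=Y$, and under (H2) we have $U_y=\cO(1)$. So in both cases
\begin{equation}\label{flow}
(1+\|U_y\|)\,\|X^\e-X\|\le C\e e^{-\lambda t}.
\end{equation}
Evaluate the Eulerian functions at $x=X^\e(y,t)$. Since $U^\e-U=\omega+a(v^\e)v_y^\e=\cO(\e)$, estimate \eqref{flow} gives
\begin{equation}\label{euler}
u^\e-u=\cO(\e),\qquad\rho^\e-\rho-(m^\e-m)=\frac m{v^\e}-\frac mv+\cO(\e)=\cO(\sqrt\e).
\end{equation}

\subsection{Proof of Theorems \ref{T2} and \ref{T3}}\label{s33}

The velocity estimate and the first assertion of Theorem \ref{T2} are contained in \eqref{euler}. Assume now that $Z_0\in W^{1,\infty}(I)$, which is automatic under (H2).

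\smallskip\emph{Step 1: the layer in mass coordinates.} For $i=0,1$ put
\[
y_i=|y-i|,\qquad\alpha_i(t)=\frac{\e m^2}{v(i,t)^4},\qquad\delta_i(t)=2\Big(\int_0^t\alpha_i\Big)^{1/2},\qquad\ell_i=-z(i,t)\erfc\frac{y_i}{\delta_i}.
\]
The thickness $\delta_i$ is comparable to $\sqrt{\e t}$. Since $z_t(i,t)=-\bar\kappa(v(i,t))z(i,t)$, we have
\begin{equation}\label{gauss}
\partial_t\ell_i=\alpha_i\partial_y^2\ell_i-\bar\kappa(v(i,t))\ell_i,\qquad|\ell_i|+\delta_i|\partial_y\ell_i|\le Ce^{-\lambda t}e^{-y_i^2/\delta_i^2}.
\end{equation}
Set
\[
\tilde\ell_i=(1-y_i)\ell_i,\qquad\ell=\tilde\ell_0+\tilde\ell_1,\qquad\zeta=z^\e-z-\ell.
\]
Then $\zeta$ is bounded and belongs to $C([0,T];L^2)\cap L^2(0,T;H_0^1)$. By \eqref{data}, $\|\zeta(0)\|\le C\e$. With $A=a(v^\e)$ and $\mu=\kappa(v^\e)$, equations \eqref{wz} and \eqref{gauss} give
\begin{equation}\label{zeta}
\zeta_t=(A\zeta_y)_y-\mu\zeta+g+h_y\quad\text{in }I,
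\end{equation}
where
\begin{align*}
g&=\mu\omega+(\mu-\bar\kappa(v))G+\sum_i\big(\bar\kappa(v(i,t))-\mu\big)\tilde\ell_i,\\
h&=Az_y-q(v^\e)(G^\e)^2+\sum_i\big((A-\alpha_i)\partial_y\tilde\ell_i-2(-1)^i\alpha_i\ell_i\big).
\end{align*}

By Lemma \ref{unif} and Proposition \ref{key},
\begin{equation}\label{freeze}
|v^\e-v(i,t)|+\e^{-1}|A-\alpha_i|+|\mu-\bar\kappa(v(i,t))|\le C(\sqrt\e+y_i).
\end{equation}
By \eqref{gauss},
\begin{equation}\label{weights}
\sqrt\tau\,\|(\sqrt\e+y_i)\partial_y\ell_i\|+\e^{-1/2}\|(\sqrt\e+y_i)\ell_i\|+\e^{-1}\|(\sqrt\e+y_i)\ell_i\|_1\le Ce^{-\lambda t}.
\end{equation}
Together with Lemma \ref{zreg}, these show that $h=\cO(\e\tau^{-1/2})$ and $g=\cO(\sqrt\e)$. They also show that the first and last terms of $g$ have $L^1$ norm at most $C\e e^{-\lambda t}$.

For the middle term, write $\mu-\bar\kappa(v)=n\theta+O(\e)$, where $n=\int_0^1\bar\kappa'(v+s\theta)\dd s$ is uniformly Lipschitz. We have $[\theta]\le\|X^\e-X\|$ and $\|nG\|_{W^{1,\infty}(I)}\le C\tau^{-1/2}$. So \eqref{neg} and \eqref{flow} give $[g]\le C\e\tau^{-1/2}e^{-\lambda t}$. Lemma \ref{L2}, with $\nu=\e/C$, now yields
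\begin{equation}\label{zest}
\zeta=\cO(\sqrt\e),\qquad[\zeta]\le C\e e^{-\lambda t}.
\end{equation}

\emph{Step 2: the specific volume.} Put
\[
D=\frac1m\ln\frac{v^\e}v,\qquad L=-\sum_i(-1)^iz(i,t)\,\delta_i\ierfc\frac{y_i}{\delta_i}.
\]
We have $L_y=-\ell_0-\ell_1$, $D_y=G^\e-G+\cO(\e)$ and $G^\e-G=\omega-\zeta-\ell$. Hence
\[
(D-L)_y=-\zeta+\sum_iy_i\ell_i+\cO(\e).
\]
By \eqref{weights} and \eqref{zest}, the oscillation of $D-L$ on $I$ is at most $C\e e^{-\lambda t}$. Its mean obeys the same bound. Indeed, $\|L\|_1\le C\e e^{-\lambda t}$, and $D$ is $\theta$ times a uniformly Lipschitz function, so \eqref{neg} applies. Therefore
\begin{equation}\label{DL}
D=L+\cO(\e).
\end{equation}

\emph{Step 3: Eulerian coordinates.} Let $x=X^\e(y,t)$. Since $m/v^\e=(m/v)e^{-mD}$ and $D^2=\cO(\e)$, equations \eqref{euler} and \eqref{DL} give
\begin{equation}\label{E1}
(\rho^\e-\rho)(x,t)-(m^\e-m)=-\frac{m^2}vL+\cO(\e).
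\end{equation}
Next, $\rho_x^\e(x,t)=-(m/v^\e)^2G^\e+\cO(\e)$ and $\rho_x(X,t)=-(m/v)^2G$. Lemma \ref{zreg} gives $\|\rho_{xx}\|\le C(1+\|U_y\|)$. By \eqref{flow},
\begin{equation}\label{E2}
(\rho^\e_x-\rho_x)(x,t)=\frac{m^2}{v^2}(\zeta+\ell)+O(|\theta|)+\cO(\e).
\end{equation}

It remains to identify the layer terms. In the $i$th term of \eqref{E1} and \eqref{E2}, replace $v$ by $v(i,t)$ and $\tilde\ell_i$ by $\ell_i$. By Gaussian decay this costs $\cO(\e)$ and $\cO(\sqrt\e)$, respectively. The amplitudes then match those of $\mathcal B^\e$ and $\mathcal B^\e_x$, because
\[
d_i=v(i,t)\delta_i,\qquad\beta_i=m^2v(i,t)^{-2}z(i,t).
\]
The arguments $\xi=y_i/\delta_i$ and $\xi'=|x-i|/d_i$ are comparable. Since $|x-i|=|\int_i^yv^\e|$, estimate \eqref{freeze} gives
\[
|\xi'-\xi|\le C\xi(\sqrt\e+y_i)\le C\sqrt\e\,\xi(1+\sqrt t\,\xi).
\]
Replacing $\xi$ by $\xi'$ thus changes $\erfc$ and $\ierfc$ by at most $C\sqrt\e(1+\sqrt t)$. We conclude that
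\[
\rho^\e-\rho-(m^\e-m)=\mathcal B^\e+\cO(\e),\qquad\rho_x^\e-\rho_x=\mathcal B_x^\e+\cO(\sqrt\e).
\]

\emph{Step 4: the case $Z_0\in\cX_2$.} Now $\ell=L=0$. So $\theta=\cO(\e)$ by \eqref{DL}, and $G^\e-G=\cO(\sqrt\e)$ by \eqref{zest}. Regroup the sources in \eqref{zeta} as
\[
g=\mu\omega+(\mu-\bar\kappa(v))G+\big(Az_y-q(v)G^2\big)_y,\qquad h=q(v)G^2-q(v^\e)(G^\e)^2.
\]
Then $h=\cO(\e^{3/2})$, and $g=\cO(\e\tau^{-1/2})$ by Lemma \ref{zreg}. Estimate \eqref{d1} gives $\zeta=\cO(\e)$, and \eqref{E2} gives $\rho_x^\e-\rho_x=\cO(\e)$. This holds under both (H1) and (H2). \qed

\subsection{Proof of Theorem \ref{T1}}\label{s34}

If (a) holds, so does (H1). Then (b) follows from \eqref{euler} for $j=0$, from Theorem \ref{T2} with $\mathcal B^\e=0$ for $j=1$, and from Step 4 above for $j=2$. Clearly (b) implies (c).

It remains to prove that (c) implies (a), and to prove \eqref{lower}. Here $m^\e=m$ and $Y=X^\e-X$. At first only the bounds of Proposition \ref{wp} are available.

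\smallskip\emph{Step 1: each error controls $Y$.} Let $\mathcal M^\e$ be the mass coordinate of $\rho^\e$. Since $\mathcal M^\e(X^\e,t)=y=\mathcal M(X,t)$, the density bounds give
\[
|Y|\le C|\mathcal M^\e(X,t)-y|=C|(\mathcal M^\e-\mathcal M)(X,t)|\le Ce_1^\e(t).
\]
The function $\mathcal M^\e(X,t)-y$ vanishes at $t=0$, and its time derivative is $m^{-1}(\rho^\e(u-u^\e))(X,t)$. Also $e_1^\e\le e_2^\e$, because $\rho^\e-\rho$ has mean zero. Therefore
\begin{equation}\label{Yctl}
Y_*:=\sup_{0<t<T}\|Y(t)\|\le C_T\sup_{0<t<T}e_j^\e(t),\qquad j=0,1,2.
\end{equation}

\emph{Step 2: the averaged momentum equation.} Let $\chi\in C_c^\infty(0,T)$ be nonnegative and not identically zero. Constants may now depend on $T$ and $\chi$. Put
\[
J^\e=\int\chi\,(v^\e)^{-5}v_y^\e\dd t,\qquad R^\e=\frac52\int\chi\,(v^\e)^{-6}(v_y^\e)^2\dd t,
\]
and define $J,R$ in the same way from $v$. Subtract the two momentum equations \eqref{Lag}, use $U_y/v=(\ln v)_t$ and \eqref{Kv}, and integrate against $\chi$. We obtain, on $\T$,
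\begin{equation}\label{avg}
-\e m(J_y^\e+R^\e)_y=\int\chi''Y\dd t+\partial_y\int n^\e Y_y\dd t,
\end{equation}
where
\[
n^\e=\int_0^1\Big(\frac{\chi'}{m(v+s\theta)}+\chi\,\bar p'(v+s\theta)\Big)\dd s.
\]
By Proposition \ref{wp}, $n^\e$ is bounded in $L^\infty(0,T;H^1)$ and $R^\e$ is bounded in $L^1$. Integrating \eqref{avg} once gives
\begin{equation}\label{avg2}
-\e m(J^\e_y+R^\e)=\int n^\e Y_y\dd t+O(\e+Y_*).
\end{equation}
Here the constant of integration is estimated by integrating over $\T$ and moving the derivative from $Y$ to $n^\e$.

If $Y_*\to0$, then $v^\e\to v$ uniformly, by interpolation with the $H^1$ bound. In that case $J^\e=-\frac14\partial_y\int\chi(v^\e)^{-4}\dd t$ converges to $J$ in distributions.

\smallskip\emph{Step 3: recovering $Z_0$ from $J$.} Since $v_y=mv(U-z)$, formula \eqref{zrep} gives
\begin{equation}\label{recover}
z(\cdot,0)\int\chi v^{-4}E\dd t=\int\chi v^{-4}(U-\tilde z)\dd t-\frac Jm.
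\end{equation}
The integral on the left is bounded below by a positive constant. The integral on the right is bounded, because $U\in L^2(0,T;H_0^1)$. Hence $J\in\cX_0$ implies $Z_0\in\cX_0$.

Now let $l\in\{1,2\}$ and $Z_0\in\cX_{l-1}$. By Lemmas \ref{unif}--\ref{zreg}, the left integral belongs to $W^{l,\infty}(I)$ and the right one to $\cX_l$. Hence $J\in\cX_l$ implies $Z_0\in\cX_l$.

\smallskip\emph{Step 4: (c) implies (a).} Take a sequence $\e\to0$ along which $\sup_{(0,T)}e_j^\e\le C\e$. By \eqref{Yctl}, $Y_*\le C\e$. The function $\e mJ^\e+\int n^\e Y\dd t$ vanishes at $y=0$. By \eqref{avg2}, its derivative has $L^1$ norm at most $C\e$. Thus $\|J^\e\|\le C$, so $J\in\cX_0$ and $Z_0\in\cX_0$. In particular (H1) holds. By Lemma \ref{unif}, $R^\e$ and $n_y^\e$ are uniformly bounded.

If $j\ge1$, then $\|Y_y\|\le C(e_1^\e+\|\rho_x\|\,\|Y\|)\le C\e$. By \eqref{avg2}, $J^\e$ is bounded in $\cX_1$. Hence $J\in\cX_1$ and $Z_0\in\cX_1$.

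If $j=2$, then $\rho_{xx}$ is bounded for $t\in\operatorname{supp}\chi$, by Lemma \ref{zreg}. We have $v_y=-m^2(\rho_x/\rho^3)(X,t)$, and likewise for $v^\e$. So for these $t$,
\[
\|Y_{yy}\|\le C(e_2^\e+e_1^\e+\|Y\|)\le C\e.
\]
Thus $R^\e\to R$ uniformly, and \eqref{avg} shows that $(J_y^\e+R^\e)_y$ is uniformly bounded. Hence $J_y+R$ is Lipschitz. So is $R$, by Lemma \ref{zreg}. Therefore $J\in\cX_2$ and $Z_0\in\cX_2$.

\smallskip\emph{Step 5: the lower bound.} Suppose that $\sup_{(0,T)}e_j^\e=o(\e)$ along a sequence. Then $Y_*=o(\e)$, and (H1) holds by Step 4. By \eqref{avg},
\begin{equation}\label{zero}
(J_y^\e+R^\e)_y\to0\quad\text{in }\mathcal D'(\T).
\end{equation}

To identify the limit of $R^\e$ we need strong convergence of $v_y^\e$. By Lemma \ref{unif} and Proposition \ref{key}, $w^\e\to U$ and $v^\e\to v$ uniformly, and $z^\e(t)\rightharpoonup z(t)$ in $L^2$ for each $t$. Multiply the equation for $z^\e$ by $z^\e$ and absorb the term containing $q$ into the dissipation. This gives
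\[
\frac12\|z^\e(T)\|_2^2+\int_0^T\!\!\int_I\kappa(v^\e)(z^\e)^2\le\frac12\|z^\e(0)\|_2^2+\int_0^T\!\!\int_I\kappa(v^\e)w^\e z^\e+C\e.
\]
For $\e=0$ this is an equality, and the right-hand side converges to its value at $\e=0$. Weak lower semicontinuity of the first term gives
\[
\limsup_{\e\to0}\int_0^T\!\!\int_I\bar\kappa(v)(z^\e)^2\le\int_0^T\!\!\int_I\bar\kappa(v)z^2.
\]
Hence $z^\e\to z$ and $v_y^\e\to v_y$ strongly in $L^2(I\times(0,T))$, and $R^\e\to R$ in $L^1$.

Since $\chi$ is arbitrary, \eqref{zero} shows that $K(v(\cdot,t))$ equals a constant $c(t)$ on $\T$ for almost every $t\in(0,T)$. For such $t$, \eqref{Kv} gives $v(\cdot,t)\in W^{2,\infty}(\T)$ and
\[
(v^{-5/2}v_y)_y=-c(t)v^{5/2}.
\]
Integration over $\T$ gives $c(t)=0$. The odd function $v^{-5/2}v_y$ is then constant, hence zero. Thus $v\equiv1$ on $(0,T)$. It follows that $U_y=v_t=0$, so $U\equiv0$ and $(\rho_0,u_0)=(m,0)$. This proves \eqref{lower}. \qed

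\appendix
\section{Proof of Proposition \ref{wp}}\label{app}

We use \eqref{Lag} and \eqref{wz} for one solution and omit the superscripts. Note that $1/R\le m\le R$.

\smallskip\emph{Step 1: a priori bounds.} Suppose first that the Lagrangian data are smooth on $\T$. We use the classical local theory: there is a unique smooth local solution, and it continues as long as its Sobolev norms stay bounded and $v$ stays in a compact subset of $\{v>0:\ 4\e m^3<v^3\}$. For $\e=0$ see \cite{Ka,KS}. For $\e>0$, the equation $v_t=(av_y)_y+w_y$ and the first equation of \eqref{wz} form a quasilinear parabolic system. Its diffusion matrix is triangular with eigenvalues $a,b>0$; see \cite[Chapter 15]{Ta}. Uniqueness preserves the parities.

Let $H(v)=\int_1^v(p(1)-p(s))\dd s\ge0$, and put
\[
\mathcal E=\int_I\Big(\frac{w^2+z^2}2+2H(v)\Big),\qquad\mathcal D=\int_I\big(bw_y^2+az_y^2+(a+b)|p'|v_y^2\big).
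\]
Multiply the equations \eqref{wz} by $w$ and $z$, and use $w+z=2U-(a+b)v_y$. We obtain
\begin{equation}\label{energy}
\mathcal E'+\mathcal D=-\int_IqG^2G_y=\frac13\int_Iq'(v)v_yG^3.
\end{equation}
When $16\e\rho^3\le3$ we have $(2mv)^{-1}\le b-a\le b\le(mv)^{-1}$. So $\mathcal E(0)\le E_*$ for a constant $E_*=E_*(R,P)>0$. Since $v$ takes the value $1$ at each time,
\begin{equation}\label{log}
\|\ln v\|\le\|v_y/v\|_2\le2m\|G\|_2\le4R\sqrt{\mathcal E}.
\end{equation}

Set $V=\exp(4R\sqrt{E_*})$ and require $16\e_0(2RV)^3\le3$. Consider the maximal interval on which $\mathcal E\le2E_*$ and $(2V)^{-1}\le v\le2V$. There, by Poincar\'e's inequality,
\[
\mathcal E+\|w_y\|_2^2+\e\|z_y\|_2^2+\|G\|_2^2\le C\mathcal D.
\]
The right-hand side of \eqref{energy} is at most
\[
C\e\|G\|_4^4\le C\e\|G\|_2^3\|G_y\|_2\le C\sqrt\e\,\mathcal E\mathcal D.
\]
For small $\e_0$ we get $\mathcal E'+\frac12\mathcal D\le0$. With \eqref{log} this gives
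\begin{equation}\label{apriori}
\mathcal E(t)\le E_*e^{-2\lambda t},\qquad\int_0^t\mathcal D\le2E_*,\qquad V^{-1}\le v\le V.
\end{equation}
By continuity, these bounds hold throughout the existence interval.

\smallskip\emph{Step 2: global smooth solutions.} Let $N_k=\|w\|_{H^k}^2+\|z\|_{H^k}^2$. From $(b-a)v_y=G$ we have $\|v\|_{H^{k+1}}^2\le C_k(1+N_k)$. Differentiate \eqref{wz} $k$ times, multiply by $\partial_y^kw$ and $\partial_y^kz$, and use the standard product and commutator inequalities. This gives
\[
N_k'\le C_{k,\e}(1+N_1)(1+N_k).
\]
If $\e>0$, then $N_1$ is integrable on bounded intervals by \eqref{apriori}. If $\e=0$, the same follows from \eqref{apriori} and
\[
\ddt\|z_y\|_2^2\le C(1+\|z_y\|_2^2+\|w_y\|_2^2).
\]
Hence no Sobolev norm blows up, and the smooth solution is global.

\smallskip\emph{Step 3: general data and uniqueness.} Take two solutions with the same $\e$ and $m$, with specific volumes in $[(2V)^{-1},2V]$. Denote differences by a hat. Let $\Gamma'=b-a$, so that $\Gamma(v)_y=G$. Since $\hat v$ vanishes somewhere at each time, $\|\hat v\|\le C\|\hat G\|_2$. Consequently
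\[
\|\widehat{\kappa G}\|_2\le C\|\hat G\|_2,\qquad\|\widehat{qG^2}\|_2\le C\e(\|G_1\|+\|G_2\|)\|\hat G\|_2.
\]
The $L^2$ estimate for the difference of the systems \eqref{wz} is therefore
\[
\ddt\big(\|\hat w\|_2^2+\|\hat z\|_2^2\big)\le C_\e\Big(1+\sum_{i=1,2}\big(\|\partial_yw_i\|_2^2+\e\|\partial_yz_i\|_2^2\big)\Big)\big(\|\hat w\|_2^2+\|\hat z\|_2^2\big),
\]
where the terms with a factor $\e$ are absent if $\e=0$. The coefficient is locally integrable in time in our class of solutions. Gronwall's inequality and the continuity of $v$ give uniqueness.

Finally, mollify general Lagrangian data with an even kernel, keeping $m$ fixed. By the last inequality, the corresponding $(w,z)$ form a Cauchy sequence in $C([0,T];L^2)$. Hence $v$ converges in $C([0,T];H^1)$. The bounds \eqref{apriori} hold uniformly and allow passage to the limit in \eqref{Lag}. The limit is a solution and satisfies \eqref{apriori}, which proves the proposition. \qed

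\end{document}
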